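\documentclass[11pt]{article}
\usepackage{a4wide,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\f}{\mathbf f}
\newcommand{\h}{\mathbf h}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\title{Weighted multiple interpolation by partial fractions:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem of Jacob, Partington and Pott on weighted interpolation of functions and their derivatives in the Hardy space is shown to be false as stated. It becomes true when one scalar in its Carleson measure is replaced by a matrix, and the corrected theorem is given a short proof, based on an explicit series and one pointwise inequality. The original statement is recovered for every sequence of nodes for which it holds. A necessary and sufficient condition for interpolation is also obtained.
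\end{abstract}

{\bf 2020 Subject Classification.} 30E05, 30H10, 30J10, 47A57, 93B05.

\section{Introduction}

Throughout, $(\lambda_n)$ is a sequence of distinct points, called nodes, in the right half-plane $\CC_+$. They have real parts $x_n$ and multiplicities $K_n\in\NN$, with
\[
K:=\sup_n K_n<\infty,\qquad \sum_n\frac{x_n}{1+|\lambda_n|^2}<\infty .
\]
Given invertible $K_n\times K_n$ matrices $G_n$, called weights, we consider the equations
\begin{equation}\label{eq:problem}
G_n\f(\lambda_n)=c_n\quad(n\in\NN),\qquad\text{where}\quad
\f(\lambda_n)=\big(f^{(k)}(\lambda_n)\big)_{0\le k<K_n}.
\end{equation}
We call this problem \emph{solvable} if it has a solution $f\in H^2=H^2(\CC_+)$ whenever $c_n\in\CC^{K_n}$ and $\|c\|^2=\sum_n\|c_n\|^2<\infty$. Such problems arise in the exact controllability of semigroup systems with Jordan blocks \cite[Sec.~3]{JPP}.

Let $B$ be the Blaschke product with zeros $\lambda_n$ of order $K_n$, and put
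\[
B(z)=\Big(\frac{z-\lambda_n}{z+\bar\lambda_n}\Big)^{K_n}B_n(z),\qquad
\beta_n=|B_n(\lambda_n)|,\qquad
D_n=\diag\Big(\frac{x_n^{k+1/2}}{k!}\Big)_{0\le k<K_n}.
\]
The main interpolation theorem of Jacob, Partington and Pott \cite[Thm.~4.1]{JPP} asserts that
\begin{equation}\tag{S}\label{eq:S}
\nu:=\sum_n x_n\big\|\beta_n^{-1}D_nG_n^{-1}\big\|^2\,\delta_{\lambda_n}
\ \text{ is a Carleson measure}\quad\Longrightarrow\quad \text{(\ref{eq:problem}) is solvable.}
\end{equation}

\emph{This statement is false, so it cannot be proved in the generality claimed.} Section~\ref{sec:counter} contains an elementary counterexample. In Section~\ref{sec:main} we replace the scalar $\beta_n^{-1}$ by a matrix that records the whole principal part of $1/B$ at $\lambda_n$, and prove the resulting theorem for the same class of nodes and weights. That proof is the main point of the paper, and it depends on none of the other results.

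The last two sections determine what remains of \eqref{eq:S}. In Section~\ref{sec:range} we find exactly the nodes for which it holds for all weights; for these it is a special case of the corrected theorem. In Section~\ref{sec:char} we characterize solvability completely.

Standard facts about Hardy spaces, and Vasyunin's theory for the weights $G_n=D_n$, can be found in \cite{Nik}. For simple nodes, the use of duality and a Carleson embedding goes back to Shapiro and Shields \cite{SS}, and with general weights to McPhail \cite{McP}; tangential versions are in \cite{JPPtan}, and explicit interpolating series are used in \cite{SchS}. Our series is the classical Lagrange--Hermite formula. The closest work is \cite{JPP} itself, in whose argument the corrected condition is implicit (see Remark~\ref{rem:compare}). We know of no earlier correction. All references to \cite{JPP} are to its arXiv text, which we have not compared with the journal version.

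\section{A counterexample with double nodes}\label{sec:counter}

We use the norm $\|h\|^2=\frac1{2\pi}\int_\RR|h(it)|^2\,dt$ on $L^2(i\RR)$ and on its subspace $H^2$. The reproducing kernel at $\lambda_n$ is then $\kappa_n(z)=1/(z+\bar\lambda_n)$. A positive measure $\mu$ on $\CC_+$ is a \emph{Carleson measure}, with constant $M$, if
\[
\int|h|^2\,d\mu\le M^2\|h\|^2\qquad(h\in H^2).
\]
By Carleson's embedding theorem this agrees with the definition in terms of squares. Since $|h(\lambda_n)|^2\le\|h\|^2/(2x_n)$,
\begin{equation}\label{eq:summable}
\sum_n x_nw_n\delta_{\lambda_n}\ \text{ is a Carleson measure if } w_n\ge0 \text{ and }\sum_n w_n<\infty .
\end{equation}
The symbol $\lesssim$ will hide constants that depend on $K$ alone.

\begin{example}\label{ex:pairs}
For $m\ge1$ let $\varepsilon_m=2^{-m}$. Take the pair of nodes $1+im$ and $1+i(m+\varepsilon_m)$, each with multiplicity $2$ and weight $m\varepsilon_m^{-2}I$. The Blaschke condition holds, and $D_n=I$. Nodes from distinct pairs $m,m'$ are at least $|m-m'|/2$ apart. Hence, if $\lambda_n$ lies in the $m$th pair,
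\[
\frac1{\beta_n}=\prod_{l\ne n}\Big(1+\frac4{|\lambda_n-\lambda_l|^2}\Big)
\le\Big(1+\frac4{\varepsilon_m^2}\Big)\prod_{j\ge1}\Big(1+\frac{16}{j^2}\Big)^4\le\frac C{\varepsilon_m^2}.
\]
Thus $\nu$ has mass at most $C^2/m^2$ at $\lambda_n$, and it is a Carleson measure by (\ref{eq:summable}).

Prescribe the data $(0,0)$ at the first node of the $m$th pair and $(1/m,0)$ at the second. These are square-summable. If $f$ were a solution, then $g(t)=f(1+i(m+t))$ would satisfy $g(0)=g'(0)=g'(\varepsilon_m)=0$, and two integrations by parts would give
\[
\frac{\varepsilon_m^2}{m^2}=|g(\varepsilon_m)|
=\frac12\Big|\int_0^{\varepsilon_m}t(\varepsilon_m-t)g'''(t)\,dt\Big|
\le\frac{\varepsilon_m^3}{12}\sup_{\re z=1}|f'''(z)|
\]
for every $m$. So $f'''$ would be unbounded on the line $\re z=1$. This is impossible, because an $H^2$ function is bounded for $\re z\ge1/2$. Hence \eqref{eq:S} fails.
\end{example}

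The error in \cite{JPP} is in the last step of the proof, where a certain triangular matrix is said to have uniformly bounded entries. The entries in its first column have moduli $(2x_n)^j|B_n^{(j)}(\lambda_n)|/(j!\,\beta_n)$, and these need not be bounded.

\section{Interpolation by partial fractions}\label{sec:main}

Near $\lambda_n$ we use the variable $\zeta=(z-\lambda_n)/x_n$. Write the principal part of $1/B$ at $\lambda_n$ as $\sum_{j\ge0}t_{n,j}\zeta^{-j-1}$, so that $t_{n,j}=0$ for $j\ge K_n$, and set
\[
T_n=(t_{n,j+k})_{0\le j,k<K_n},\qquad W_n=T_nD_nG_n^{-1}.
\]
The matrix $T_n$ vanishes below its antidiagonal, and the antidiagonal entries have modulus $2^{K_n}/\beta_n$. In particular it is invertible. Given data $c$, define
\[
a_n=W_nc_n,\qquad R_n(z)=\sum_{k=0}^{K_n-1}a_{n,k}\frac{x_n^{k+1/2}}{(z-\lambda_n)^{k+1}}.
\]
The vector $D_n\f(\lambda_n)$ lists the first $K_n$ Taylor coefficients of $\sqrt{x_n}\,f$ in the variable $\zeta$. Multiplying series, we see that $T_nD_n\f(\lambda_n)$ lists the coefficients of $\zeta^{-1},\dots,\zeta^{-K_n}$ in $\sqrt{x_n}\,f/B$. Therefore
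\begin{equation}\label{eq:pp}
G_n\f(\lambda_n)=c_n\quad\Longleftrightarrow\quad f/B\text{ has principal part }R_n\text{ at }\lambda_n .
\end{equation}

The corrected theorem is \eqref{eq:S} with $T_n$ in place of $\beta_n^{-1}$.

\begin{theorem}\label{thm:main}
Suppose that
\[
\mu:=\sum_n x_n\big\|T_nD_nG_n^{-1}\big\|^2\,\delta_{\lambda_n}
\]
is a Carleson measure with constant $M$. Then {\rm(\ref{eq:problem})} is solvable. Indeed, $\sum_nBR_n$ converges in $H^2$ to a solution $f$ with $\|f\|\le2\sqrt K\,M\|c\|$.
\end{theorem}

\begin{proof}
For $z\in i\RR$ we have $1/(z-\lambda_n)=-\overline{\kappa_n(z)}$ and $|z-\lambda_n|\ge x_n$. So every pole of higher order is dominated by a Poisson kernel:
\begin{equation}\label{eq:poisson}
\frac{x_n^k}{|z-\lambda_n|^{k+1}}\le\frac{x_n}{|z-\lambda_n|^2}=\re\kappa_n(z)\qquad(k\ge1).
\end{equation}
For any finite set $F$ of indices it follows that, on $i\RR$,
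\[
\Big|\sum_{n\in F}R_n\Big|\le
\Big|\sum_{n\in F}\overline{a_{n,0}}\sqrt{x_n}\,\kappa_n\Big|
+\re\sum_{n\in F}\Big(\sum_{k\ge1}|a_{n,k}|\Big)\sqrt{x_n}\,\kappa_n .
\]
Both sums on the right have the form $g=\sum_{n\in F}u_n\sqrt{x_n}\,\kappa_n$ with $|u_n|\le\sqrt K\,\|W_n\|\,\|c_n\|$. Write $\|c\|_F^2=\sum_{n\in F}\|c_n\|^2$. By the reproducing property and the Cauchy--Schwarz inequality,
\[
\|g\|^2=\sum_{n\in F}\overline{u_n}\sqrt{x_n}\,g(\lambda_n)
\le\sqrt K\,\|c\|_F\,\|g\|_{L^2(\mu)}\le\sqrt K\,M\|c\|_F\,\|g\| .
\]
Each $BR_n$ lies in $H^2$, since the zero of $B$ cancels the pole of $R_n$, and $|B|=1$ a.e.\ on $i\RR$. Hence $\|\sum_{n\in F}BR_n\|\le2\sqrt K\,M\|c\|_F$. The series therefore converges in $H^2$, and so locally uniformly, with the stated bound. By (\ref{eq:pp}), every partial sum containing the $n$th term satisfies the $n$th equation of (\ref{eq:problem}), and so does the limit.
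\end{proof}

\begin{remark}\label{rem:compare}
Just before its last step, the argument in \cite{JPP} reaches a Carleson condition with masses $x_n^2\|\mathbf B_n(\lambda_n)^{-1}G_n^{-1}\|^2$, in the notation of that paper. If $\mathbf B_n$ is formed from the full Blaschke product, then $\mathbf B_n(\lambda_n)^{-1}G_n^{-1}c_n$ lists the coefficients of $R_n$, modulo constants, in the powers of $1+2/\zeta$. These masses are thus comparable with those of $\mu$, and the credit for the condition belongs to \cite{JPP}.

The simplification lies in the proof. The argument of \cite{JPP} truncates the problem and takes a weak$^*$ limit, introduces auxiliary interpolating functions, and computes the extremal norm using Malmquist--Walsh bases. It then needs Cauchy's inequalities and the stability of Carleson measures under displacement of their atoms. None of these steps occurs above: the familiar estimate (\ref{eq:poisson}) reduces all multiplicities at once to simple poles at the same nodes.
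\end{remark}

\section{The range of validity of the original statement}\label{sec:range}

We first show that nothing is lost by working with the series $\sum_nBR_n$.

\begin{lemma}\label{lem:bounded}
The problem {\rm(\ref{eq:problem})} is solvable if and only if there is a constant $C$ such that $\|\sum_nR_n\|\le C\|c\|$ for all finitely supported $c$. In that case $\sup_n\|W_n\|<\infty$.
\end{lemma}

\begin{proof}
If the estimate holds, then $\sum_nBR_n$ converges to a solution as before. Conversely, suppose that the problem is solvable. For each $c$ the solutions form a coset of $BH^2$, so exactly one is orthogonal to $BH^2$. It depends linearly on $c$, and boundedly by the closed graph theorem. For finitely supported $c$ this solution is $B\sum_nR_n$, because $\overline{R_n}\in H^2$ on $i\RR$ and hence $R_n\perp H^2$. This gives the estimate.

The functions $x_n^{k+1/2}(z-\lambda_n)^{-k-1}$, $0\le k<K$, are linearly independent, and a change of variable shows that their Gram matrix in $L^2(i\RR)$ does not depend on $n$. Thus $\|W_nc_n\|\lesssim\|R_n\|\le C\|c_n\|$.
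\end{proof}

\begin{theorem}\label{thm:range}
For given nodes and multiplicities, the following are equivalent:
\begin{itemize}
\item[\rm(a)] the implication \eqref{eq:S} holds for every choice of weights;
\item[\rm(b)] $\sup_n\beta_n\|T_n\|<\infty$;
\item[\rm(c)] there is a constant $C$ with $x_n^j|B_n^{(j)}(\lambda_n)|\le C\beta_n$ for all $n$ and $1\le j<K_n$.
\end{itemize}
\end{theorem}

\begin{proof}
If (b) holds, then $\mu$ is at most a constant multiple of $\nu$, and Theorem~\ref{thm:main} gives (a). If (b) fails, choose $\eta_n>0$ such that $\sum_n\eta_n^2<\infty$ and $\eta_n\beta_n\|T_n\|$ is unbounded. Take $G_n=(\eta_n\beta_n)^{-1}D_n$. Then $\nu$ is a Carleson measure by (\ref{eq:summable}), but the matrices $W_n=\eta_n\beta_nT_n$ are unbounded. So (a) fails, by Lemma~\ref{lem:bounded}.

To compare (b) and (c), put
\[
\phi_n(\zeta)=\frac{B_n(\lambda_n+x_n\zeta)}{B_n(\lambda_n)},\qquad
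q_n(\zeta)=B_n(\lambda_n)\sum_{j=0}^{K_n-1}t_{n,j}\zeta^{K_n-1-j}.
\]
Conditions (b) and (c) say that the first $K_n$ Taylor coefficients of $q_n$ and of $\phi_n$, respectively, are uniformly bounded. Since $B=(\zeta/(2+\zeta))^{K_n}B_n$, we have
\begin{equation}\label{eq:recip}
q_n(\zeta)\phi_n(\zeta)=(2+\zeta)^{K_n}+O(\zeta^{K_n}),\qquad \phi_n(0)=1,\qquad q_n(0)=2^{K_n}.
\end{equation}
Hence each of the two lists of coefficients is a polynomial function of the other, with polynomials depending only on $K_n$. So (b) and (c) are equivalent.
\end{proof}

\begin{remark}
Condition (c) holds if all but finitely many nodes are simple. It also holds under the Carleson--Vasyunin condition $\inf_n\beta_n>0$, since $x_n^j|B_n^{(j)}(\lambda_n)|\le j!$ by Cauchy's inequalities.

For arbitrary nodes, the same inequalities bound the coefficients of $\phi_n$ by $1/\beta_n$. By (\ref{eq:recip}), the coefficients of $q_n$ are polynomials of degree at most $K_n-1$ in those of $\phi_n$, so $\|T_n\|\lesssim\beta_n^{-K_n}$. Theorem~\ref{thm:main} therefore also gives a scalar correction: \emph{the statement \eqref{eq:S} is true for all nodes and weights once $\beta_n^{-1}$ is replaced by $\beta_n^{-K_n}$.}
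\end{remark}

\begin{example}
Take the nodes $\lambda_n=n^2$ associated with the heat equation, and let $K_n=2$. Telescoping gives $\sum_{l\ne n}(l^2-n^2)^{-1}=3/(4n^2)$, and so
\[
-n^2\frac{B_n'(n^2)}{B_n(n^2)}
=2n^2\sum_{l\ne n}\Big(\frac1{l^2-n^2}+\frac1{l^2+n^2}\Big)\ge\frac32+(n-1).
\]
Thus (c) fails, and \eqref{eq:S} is false for some weights at these nodes too.
\end{example}

\section{A characterization of solvability}\label{sec:char}

It is suggested at the end of \cite[Sec.~4]{JPP} that no simple Carleson condition describes solvability. We show that a Carleson condition on the residues, together with a local bound, does so. The treatment of derivatives below is the standard one from embedding theorems of Luecking's type \cite{Lue}. Separating derivatives of different orders by test functions is also a known device; see for example \cite{AF}.

Let $\rho_n$ be the Euclidean norm of the top row of $W_n$, which is the row that produces $a_{n,0}$, and let $\Delta_n=\{w:|w-\lambda_n|\le x_n/2\}$.

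\begin{theorem}
The problem {\rm(\ref{eq:problem})} is solvable if and only if
\begin{itemize}
\item[\rm(i)] $\sum_nx_n\rho_n^2\,\delta_{\lambda_n}$ is a Carleson measure, and
\item[\rm(ii)] $L:=\sup_{w\in\CC_+}\sum_{n:\,w\in\Delta_n}\|W_n\|^2<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
For $h\in H^2$, Cauchy's formula gives $\langle h,\overline{R_n}\rangle=-c_n^tW_n^tD_n\h(\lambda_n)$, where $t$ denotes the transpose. By Lemma~\ref{lem:bounded} and duality, solvability is equivalent to an estimate
\begin{equation}\label{eq:dual}
\sum_n\|W_n^tD_n\h(\lambda_n)\|^2\le C^2\|h\|^2\qquad(h\in H^2);
\end{equation}
compare \cite[Thm.~4.4]{JPP}. We show that (\ref{eq:dual}) implies (ii), and that under (ii) it is equivalent to (i).

Assume (\ref{eq:dual}) and fix $w\in\CC_+$. The functions $h_j(z)=(\re w)^{j+1/2}(z+\bar w)^{-j-1}$ have norm at most $1$. If $w\in\Delta_n$, write $w=\lambda_n+x_n\omega$ with $|\omega|\le1/2$. The matrix $E_n$ with columns $D_n\h_j(\lambda_n)$, $0\le j<K_n$, has $(k,j)$ entry
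\[
(-1)^k\binom{j+k}{k}\frac{(1+\re\omega)^{j+1/2}}{(2+\bar\omega)^{j+k+1}}.
\]
It is thus the Pascal matrix, whose determinant is $1$, multiplied on each side by a diagonal matrix with entries bounded away from zero. Hence $\|E_n^{-1}\|\lesssim1$, and
\[
\|W_n\|^2\lesssim\|W_n^tE_n\|^2\le\sum_{j=0}^{K-1}\|W_n^tD_n\h_j(\lambda_n)\|^2 .
\]
Summing over those $n$ with $w\in\Delta_n$ gives (ii).

Now assume (ii), and let $dA$ denote area measure. Expanding $h'$ in a Taylor series on $\Delta_n$ gives
\[
x_n^{2k+1}|h^{(k)}(\lambda_n)|^2\lesssim\int_{\Delta_n}|h'(w)|^2\re w\,dA(w)\qquad(1\le k<K).
\]
Therefore, by the Littlewood--Paley identity,
\[
\sum_n\|W_n\|^2\sum_{k=1}^{K_n-1}x_n^{2k+1}|h^{(k)}(\lambda_n)|^2
\lesssim L\int_{\CC_+}|h'(w)|^2\re w\,dA(w)=\frac\pi2L\|h\|^2 .
\]
By the triangle inequality, an estimate (\ref{eq:dual}) now holds if and only if one holds with $D_n\h(\lambda_n)$ replaced by $(\sqrt{x_n}\,h(\lambda_n),0,\dots,0)^t$. That is condition (i).
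\end{proof}

\end{document}
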